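# Finding a Shortest Path with Forbidden Labels in Group-Labeled Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of finding a shortest $s$–$t$ path whose label avoids $r$ forbidden elements, in a group-labeled graph with nonnegative edge lengths. Iwata and Yamaguchi solved the case $r=1$ for all groups. The case $r=2$ already contains the shortest two disjoint paths problem, and larger values of $r$ capture any fixed number of disjoint paths.

We give a deterministic, strongly polynomial-time algorithm for every fixed $r$. The group may be infinite and non-abelian, and the exponent does not depend on it. In fact, without reading any label, the algorithm computes a polynomial-size list of paths that contains an optimal solution for every group, every labeling, and every set of $r$ forbidden elements. The proof uses no result from the theory of graph minors. In contrast, we show that it is NP-hard to find four disjoint paths of minimum total length whose labels have a non-zero product.

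## 1 Introduction

Group labels give a common language for many side constraints on paths. In a *$\Gamma$-labeled graph*, traversing an edge contributes an element of a group $\Gamma$, and traversing it backward contributes the inverse. The label of a path is the product of these elements. The group $\mathbb Z_2$ records parity, and the fundamental group of a surface records homotopy.

Iwata and Yamaguchi [8] showed that a shortest $s$–$t$ path avoiding one given label can be found in $O(m\log n)$ time for every group. Their theorem explains the tractability of shortest odd paths [4] and of shortest noncontractible cycles [17] at once. It leads to the question of whether this tractability is peculiar to a single forbidden label.

The problem becomes much richer with a second forbidden label. Kawase, Kobayashi, and Yamaguchi [10] observed that two forbidden labels express the two disjoint paths problem, and they solved the corresponding feasibility problem for all groups. For a fixed finite abelian group, Huynh [7] gave a polynomial-time algorithm that finds a fixed number of disjoint paths with prescribed labels, extending the theorem of Robertson and Seymour [16]. Liu and Yoo [13] treated the variant with unoriented labels. These algorithms do not minimize length.

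For lengths without labels, Björklund and Husfeldt [2] gave a randomized algorithm for shortest two disjoint paths. Very recently, Zhao and Xiao [18] solved the shortest $k$ disjoint paths problem for every fixed $k$, using the vital linkage theorem. For shortest paths over arbitrary groups, we know of no earlier polynomial-time algorithm for any $r\ge2$.

In this paper, we settle all these cases. As in [8], additions and comparisons of lengths count as elementary operations, and so do products, inverses, and equality tests in $\Gamma$. The input graph is connected and has $n$ vertices and $m$ edges.

**Theorem 1.1.** *For every fixed $r$, there is a deterministic algorithm that finds a shortest $s$–$t$ path avoiding $r$ given labels, or reports that none exists, with $m^{O(1)}$ elementary operations. The exponent depends only on $r$.*

We prove a stronger statement, in which the group does not appear in the input.

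**Theorem 1.2.** *For every fixed $r$, given an undirected graph with nonnegative edge lengths and distinct vertices $s,t$, one can compute with $m^{O(1)}$ elementary operations a list of $s$–$t$ paths with the following property. For every group $\Gamma$, every $\Gamma$-labeling, and every $F\subseteq\Gamma$ with $|F|\le r$, the list contains a shortest $s$–$t$ path with label outside $F$, if there is such a path.*

Theorem 1.1 follows by evaluating the labels of the listed paths. Applying it repeatedly gives the $r$ shortest paths with pairwise distinct labels. For example, one obtains the $r$ shortest pairwise non-homotopic simple $s$–$t$ paths in an embedded graph, with an exponent independent of the genus. A reduction in Section 6 also gives a common extension of the polynomial-time results of [7] and [18].

**Corollary 1.3.** *For every fixed $k$ and every fixed finite group, one can find in strongly polynomial time $k$ disjoint paths of minimum total length with prescribed ends and prescribed labels.*

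The disjoint shortest paths problem is W[1]-hard [14], so the same reduction shows that the exponent in Theorem 1.1 must grow with $r$ unless $\mathrm{FPT}=\mathrm{W}[1]$. Our proof gives no explicit bound on this exponent.

One might expect that prescribed ends can also be combined with a forbidden label in an arbitrary group. This fails already for one forbidden label.

**Theorem 1.4.** *There is a fixed group $\Gamma$, with polynomial-time group operations, for which the following problem is NP-hard: find four disjoint paths with prescribed ends and minimum total length, subject to the product of their labels being different from $1_\Gamma$.*

Our algorithm follows the dynamic programming scheme of Zhao and Xiao [18], which stores a shortest partial solution in each of polynomially many regions defined by distances. We also take from their work the notion of a contact and the arguments for Lemmas 3.5(1) and 5.3. There are two main obstacles to using this scheme here.

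First, a partial solution consists of several paths, whose labels can take exponentially many values. We therefore store no labels at all. The table then makes mistakes, but we show that an optimal path admits only a bounded number of disjoint local improvements (Lemma 3.2). Thus a bounded number of guesses repairs the mistakes. This step does not follow from algebra alone: the instances in Theorem 1.4 show that many local replacements can interact in a hard way. We use the additional $s$–$t$ paths that arise where a replacement crosses the old path.

Second, the vital linkage theorem gives no control over labels. We replace it with a direct analysis of *ladders*, which are families of subpaths joined by many short connections. The only external tools are the theorems of Menger, Ramsey, and Erdős–Szekeres, and Higman's lemma [5]. Ladders are related to monotone grid classes of permutations [6, 9].

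Section 2 gives the definitions and two elementary lemmas. Section 3 bounds the number of local improvements, and Section 4 excludes large ladders. Section 5 presents the algorithm and proves Theorem 1.2. Section 6 proves Corollary 1.3 and Theorem 1.4.

## 2 Preliminaries

Let $G=(V,E)$ be a loopless undirected graph, possibly with parallel edges. A *$\Gamma$-labeling* assigns to each edge $e=\{u,v\}$ elements $\psi(e,uv)=\psi(e,vu)^{-1}$ of $\Gamma$. The label $\psi(Q)$ of a path $Q$ is the product of these elements in order. Paths are simple, and "disjoint" means vertex-disjoint. We write $Q[u,v]$ for the subpath between $u$ and $v$, and $\ell(H)$ for the total edge length of a subgraph $H$.

**Problem (Shortest Path with $r$ Forbidden Labels).**

- **Input:** A connected $\Gamma$-labeled graph $G$, lengths $\ell\in\mathbb R_{\ge0}^E$, distinct vertices $s,t$, and a set of at most $r$ forbidden elements of $\Gamma$.
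- **Goal:** Find a shortest $s$–$t$ path whose label is not forbidden, if there is one.

We add $\varepsilon2^i$ to the length of the $i$-th edge, for a sufficiently small $\varepsilon>0$. All lengths are then positive, and distinct edge sets have distinct lengths. An algorithm simulates this by breaking ties lexicographically.

**Definition 2.1 (Critical Paths).** An $s$–$t$ path $P$ is *critical* if the set $F$ of labels of the $s$–$t$ paths shorter than $P$ satisfies $|F|\le r$ and $\psi(P)\notin F$.

An optimal solution is critical. From now on, $r\ge1$ is fixed, $P$ is a critical path, and $F$ is as in the definition. A quantity is *bounded* if it has an upper bound that depends only on $r$ and on explicitly named parameters. In particular, bounds never depend on the group.

For $\eta\colon V\to\Gamma$ with $\eta(s)=1_\Gamma$, *shifting by $\eta$* replaces $\psi(e,uv)$ with $\eta(u)\psi(e,uv)\eta(v)^{-1}$. It multiplies the label of every $s$–$t$ path by $\eta(t)^{-1}$ on the right, so it preserves criticality.

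An *interval* is a subpath of $P$, possibly a single vertex.

**Definition 2.2 (Arrays).** An *array* consists of disjoint intervals, called *rows*, each with a direction called *left to right*. Each row $a$ contains disjoint intervals $J_{a,1},\dots,J_{a,N}$ in left-to-right order, called *cells*. The cells with second index $i$ form *column* $i$.

The direction of a row need not agree with that of $P$. We freely delete rows or columns, exchange left and right in all rows, and merge consecutive columns. A merged cell is the smallest interval containing the cells being merged.

The ends of the rows are called *ports*. If there are $p$ rows, each with at least one edge, they cut the rest of $P$ into *connectors* $A_0,\dots,A_p$, listed from $s$ to $t$. We call $A_1,\dots,A_{p-1}$ the *middle* connectors. The ports on $A_0$ and $A_p$ are *terminal*.

**Lemma 2.3.** *For all $p,N$, there is $N'$ with the following property. Suppose that we have $N'$ tuples $(I_{1,i},\dots,I_{p,i})$ of intervals, and that intervals from different tuples are disjoint. Then, after keeping and renumbering $N$ tuples, there are an array with at most $p$ rows and a map $\rho$ such that $I_{k,i}\subseteq J_{\rho(k),i}$ for all $k,i$.*

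*Proof.* By Ramsey's theorem, keep $N+4$ tuples such that, for $i\ne i'$, the order of $I_{k,i}$ and $I_{l,i'}$ on $P$ depends only on $k$, $l$, and the sign of $i-i'$. Write $k\sim l$ if this order changes with the sign. In that case, both sequences move along $P$ in the same direction, and both intervals with a smaller index precede both intervals with a larger index in that direction. Using three indices, we see that $\sim$ is an equivalence relation.

Discard the first two and the last two tuples. For each class and each remaining $i$, let the cell be the smallest interval containing all $I_{k,i}$ with $k$ in that class. These cells are disjoint and ordered within each class.

If $k\not\sim l$, then $I_{k,1}$ and $I_{k,N+4}$ both precede, or both follow, $I_{l,2}$ and $I_{l,N+3}$. The cells of the class of $k$ lie between the first two intervals, and those of the class of $l$ lie between the last two. Hence different classes give disjoint rows. ∎

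**Lemma 2.4.** *Let $H$ be the union of some rows and two disjoint connected graphs $C_1,C_2$. Suppose that both graphs meet every row, and that on each row all vertices of $C_1$ lie to the left of all vertices of $C_2$. Then any two disjoint pairs of ports are joined by two disjoint paths in $H$.*

*Proof.* Delete a vertex $v$. If $v$ is on no row, then $C_1$ or $C_2$ still connects all rows. If $v$ is on a row, then it lies to the left of $C_2$ or to the right of $C_1$ on that row. The corresponding graph connects all other rows and one port of this row. In either case, all ports but at most one lie in a single component. Menger's theorem applies. ∎

## 3 Improvements and Contacts

### 3.1 Disjoint Improvements

**Definition 3.1 (Improvements).** An *improvement of order $p$* consists of disjoint intervals $J_1,\dots,J_p$ and disjoint *new paths* $J'_1,\dots,J'_p$ such that:

- $J'_a$ has the same ends as $J_a$;
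- the new paths meet $P$ only within $J_1\cup\dots\cup J_p$;
- $\sum_a\ell(J'_a)<\sum_a\ell(J_a)$.

Improvements are *disjoint* if they share no vertex, old or new.

Applying any nonempty family of disjoint improvements gives an $s$–$t$ path shorter than $P$. Its label therefore lies in $F$.

**Lemma 3.2.** *For every $p$, the size of a family of disjoint improvements of order at most $p$ is bounded.*

*Proof.* Suppose that the family is sufficiently large. By Lemma 2.3, many of its members occupy the columns of an array. We regard each as replacing whole cells, by including the unchanged portions in its new paths.

In each column, keep an inclusion-minimal set of rows whose replacement is still an improvement. By the pigeonhole principle and the Erdős–Szekeres theorem, we may assume the following.

- The same rows are kept in every column. We delete the others and let $p$ denote the number that remain.
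- One row $h$ has a longest cell in every column.
- The *weight* of a column, meaning the total length of its cells, is non-increasing from left to right.

Minimality gives the following property in each column.

> **(M)** For every partition of the rows into two nonempty sets, one set has new paths that are shorter in total than its cells, and one of these new paths meets a cell of the other set.

In particular, the cells and new paths of a column form a connected graph.

Choose $q=2p(p+1)+4$ consecutive columns in the middle of the array, and call them the *zone*. Ports and connectors now refer to the rows restricted to the zone. On the side opposite to the port of $A_0$, number $r^p+1$ further columns in the order moving away from the zone. Let $P_i$ be obtained by applying the first $i$ of these improvements, and let $A_0,A_1^i,\dots,A_p^i$ be its connectors. We will show that

$$
\bigl(\psi(A_1^i),\dots,\psi(A_p^i)\bigr)\text{ takes at most }r^p\text{ values for }1\le i\le r^p+1. \tag{1}
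$$

This suffices. Suppose that the vectors agree for $i<j$. Corresponding connectors of $P_i$ and $P_j$ have identical end segments through the first $i$ numbered columns. Cancel the labels of these segments and put back the original segments of $P$. It follows that applying only improvements $i+1,\dots,j$ preserves the label of every connector of $P$. The resulting path is shorter than $P$ and has the same label, a contradiction.

If $p=1$, or if $p=2$ and both left ports are terminal, then only one connector varies. In these cases, (1) follows from $\psi(P_i)\in F$. Assume that neither case holds.

Number the columns of the zone $1,\dots,q$ from left to right. Call the portion spanned by the last two columns the *core*, and the portion before it the *front*. Let $\omega$ be the weight of column $q-1$.

**Claim 3.3.** *Using the front and the new paths of columns 1 and 2, one can join $p-1$ left ports to left ends of core rows by disjoint paths of total length at most $\ell(\mathrm{front})-2\omega$. The omitted left port is not terminal.*

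*Proof of the claim.* If a row with a non-terminal left port has length at least $2\omega$ in the front, omit that row. Suppose that there is no such row. Row $h$ has length at least $(2p+2)\omega$ in columns $3,\dots,q-2$, so its left port is terminal. It suffices to vacate row $h$ within the first two columns, at an extra cost of at most $2p\omega$.

Apply (M) in column 2 to $\{h\}$ and its complement. Use the new paths for the set given by (M), and the old cells for the other set. These $p$ paths are shorter in total than the cells. The paths of the rows other than $h$ are disjoint, and the path of $h$ meets one of them. Let $c$ be the row whose path it meets first.

We can move from $h$ to $c$ at this intersection, discarding the beginning of the path of $c$. If the left port of $c$ is not terminal, we omit that port and are done.

Otherwise, the left ports of $h$ and $c$ are the two terminal ports, and $p\ge3$. In column 1, the cells of the other rows have total length less than $2p\omega$. Apply (M) there to $\{h,c\}$ and its complement.

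- If (M) gives $\{h,c\}$, take all new paths as *base paths*. Let $D$ be a cell of another row that meets the new path of $h$ or $c$.
- Otherwise, take all cells as base paths. Let $D$ be a new path of another row that meets the cell of $h$ or $c$.

In both cases, the base paths are disjoint and no longer in total than the cells, and $\ell(D)<2p\omega$. Moreover, $D$ meets the base path of $h$ or $c$ and ends on another base path.

Follow $D$ from its last vertex on the base paths of $h,c$ to its next vertex on a base path. Divert along this segment, and discard the beginning of the base path that it enters. This omits a non-terminal port and vacates $h$ or $c$. If it vacates $c$, use column 2 to move from $h$ to $c$ as above. This proves the claim. ∎

Let $Z$ consist of the paths in the claim, the core rows, and the new paths of the two core columns. The latter have total length less than $2\omega$, so $Z$ is no longer than the rows of the zone. Consequently, for $i\ge1$, the whole graph

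$$
A_0\cup A_1^i\cup\dots\cup A_p^i\cup Z
$$

has total length less than $\ell(P)$. Every $s$–$t$ path in it has its label in $F$.

Fix a path in $Z$ between the terminal ports. Together with $A_0$ and $A_p^i$, it forms an $s$–$t$ path. Hence $\psi(A_p^i)$ has at most $r$ values.

Next, consider a middle connector $A_k^i$ that does not contain the omitted port. Lemma 2.4, applied to the core, gives two disjoint paths in $Z$ from the terminal ports to its ports. These paths do not depend on $i$. Thus

$$
\alpha\,\psi(A_k^i)^{\pm1}\,\beta\,\psi(A_p^i)\in F,
$$

where $\alpha$, $\beta$, and the sign do not depend on $i$. For each value of $\psi(A_p^i)$, there are therefore at most $r$ values of $\psi(A_k^i)$.

One connector remains. Once all other labels are fixed, the condition $\psi(P_i)\in F$ leaves at most $r$ values for it. This proves (1). ∎

### 3.2 Contacts and Twists

An *ear* is a path with distinct ends on $P$ that shares no other vertex and no edge with $P$. The following notion is adapted from [18].

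**Definition 3.4 (Contacts).** A *contact* consists of an ear $Q$ with ends $x,y$ and an interval $I$ that contains $x$ but not $y$, such that $I$ extends for length at least $\ell(Q)$ on each side of $x$. Its *parts* are $I$ and $\{y\}$, and its *source* is $x$. The *allowances* of $x$ and $y$ are $\ell(Q)$ and $0$, respectively.

A family of contacts is *separated* if all their parts are disjoint. It is *clean* if their ears are also disjoint.

If $u,v$ are ends of contact ears and their corresponding parts are disjoint, then

$$
\ell(P[u,v])>\operatorname{allowance}(u)+\operatorname{allowance}(v). \tag{2}
$$

**Lemma 3.5.**

1. *In the union of $P$ and the ears of a clean family, every $s$–$t$ path other than $P$ is shorter than $P$.*
2. *Suppose that a separated family is divided into $k$ groups, each consisting of $b$ bundles of at most $p$ contacts. If $b>(2r+2)kp$, one can choose a bundle from each group so that ears in different chosen bundles are disjoint.*

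*Proof.* (1) Let $R\ne P$ be such a path. All degrees in $E(P)\triangle E(R)$ are even. Hence the maximal intervals formed by $E(P)\setminus E(R)$ pair up the ends of the ears used by $R$. Sum (2) over these intervals.

(2) We first show that, in any separated family, a shortest ear $Q$ meets at most $2r+2$ other ears. Otherwise, order $2r+3$ such ears by their sources and keep every second one, starting with the first. This gives ears $Q_1,\dots,Q_{r+2}$ with sources $x_1,\dots,x_{r+2}$.

From $Q\cup Q_1\cup\dots\cup Q_{r+2}$, delete all vertices of $P$ except the $x_i$. Take a shortest-path tree of the remaining connected graph, rooted at an internal vertex $o$ of $Q$. For $i<j$, the tree path from $x_i$ to $x_j$ is an ear of length at most

$$
2\ell(Q)+\ell(Q_i)+\ell(Q_j)<\ell(P[x_i,x_j]).
$$

The inequality holds because $P[x_i,x_j]$ also contains the source interval of a discarded contact.

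Let $\alpha_i$ be the label of the walk that follows $P$ from $s$ to $x_i$ and then the tree to $o$. Taking the shortcut gives $\alpha_i\alpha_j^{-1}\psi(P)\in F$. Since $\psi(P)\notin F$, the $\alpha_i$ are distinct. Taking $i=1$ now gives $r+1$ distinct elements of $F$, a contradiction.

By repeatedly removing a shortest ear, we see that the given family has at most $(2r+2)kbp$ intersecting pairs of ears. Choose a bundle from each group independently and uniformly. The expected number of intersecting pairs between chosen bundles is at most $(2r+2)kp/b<1$. ∎

**Definition 3.6 (Twists).** A *twist* in a column consists of distinct rows $a_1,\dots,a_q$ and contacts $e_1,\dots,e_q$, where $q\ge1$ and indices are cyclic. One part of $e_k$, its *tail*, lies in the cell of $a_k$. The other part, its *head*, lies in the cell of $a_{k+1}$. On row $a_k$, the tail of $e_k$ lies strictly to the left of the head of $e_{k-1}$.

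Either part of a contact may serve as its tail. A contact with both parts in one cell is a twist. So are two separated contacts that join the same two cells in opposite orders. The existence of a twist is unaffected by exchanging left and right.

The next proof repeats a cyclic exchange until every path returns to its own row. Related exchanges appear in [18] for two paths and in [3].

**Lemma 3.7.** *In an array with $p$ rows, the number of columns containing a twist is bounded.*

*Proof.* Otherwise, Lemma 3.5(2) gives many twists whose ears are disjoint between different columns. In one twist, let the ear $Q_k$ run from $u_k$ on row $a_k$ to $v_{k+1}$ on row $a_{k+1}$. Then $u_k$ is to the left of $v_k$, and (2) gives

$$
\sum_k\ell(Q_k)<\sum_k\ell(P[u_k,v_k]). \tag{3}
$$

If two of these ears intersect, exchange their final portions and erase closed subwalks. This splits the cyclic system into two smaller ones, one of which still satisfies (3). We may therefore assume that the ears in each column are disjoint. By the pigeonhole principle, we may also assume that all columns use the same cyclic sequence $a_1,\dots,a_q$.

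Take $q$ consecutive columns. Starting from each $u_k$ in the first column, follow one ear per column, and move right along the rows between ears. This gives $q$ disjoint paths, each of which ends on the row where it began. By (3), they form an improvement. Disjoint groups of columns give disjoint improvements, contradicting Lemma 3.2. ∎

## 4 Ladders

**Definition 4.1 (Ladders).** For a tree $T$, a *$T$-ladder* is an array with row set $V(T)$ such that, for every edge $ab$ of $T$ and every column $i$, some contact has one part in $J_{a,i}$ and the other in $J_{b,i}$. These contacts, and also their ears, are called *rungs*. The tree $T$ is *persistent* if, for every $N$, some critical path in some group-labeled graph has a $T$-ladder with $N$ columns.

Subtrees of persistent trees are persistent. The aim of this section is to show that persistent trees have bounded size.

### 4.1 Flat Ladders

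A *flat $T$-ladder with $N$ rounds* consists of rows indexed by $V(T)$ and a clean sequence of rungs, with the following properties.

- The sequence consists of $N$ consecutive *rounds*, each with one rung for every edge of $T$.
- On each row, the parts of the rungs occur from left to right in the order of the sequence.
- All edges of the rows, the rungs, and the connector $A_0$ have label $1_\Gamma$.

**Lemma 4.2.** *If $T$ is persistent, then for every $N$ some critical path has a flat $T$-ladder with $N$ rounds.*

*Proof.* Take a ladder with sufficiently many columns, and shift so that all edges of $P$ have label $1_\Gamma$. Each rung gives a shortcut, so its label in either direction lies in $F\cup F^{-1}$. Keep many columns in which the label $\delta_{ab}$ of the rung from $a$ to $b$ is the same, for every edge $ab$.

Divide these columns into $N|E(T)|$ consecutive groups. By Lemma 3.5(2), choose one rung of the required kind from each group so that the resulting family is clean.

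Since $T$ is a tree, there are elements $\theta_a$ with $\theta_a\delta_{ab}\theta_b^{-1}=1_\Gamma$ for all edges $ab$, and with $\theta_a=1_\Gamma$ for the first row visited by $P$. Shift by $\theta_a$ on row $a$, and then shift at the internal vertices of the rungs. ∎

For a flat ladder, let $H$ be the union of $P$ and the rungs, and put $g=\psi(P)$. By Lemma 3.5(1),

$$
\text{every }s\text{–}t\text{ path of }H\text{ other than }P\text{ has its label in }F. \tag{4}
$$

We describe routings by tokens on $T$, as in pebble motion [11]. A *move* does one of three things:

- it slides a token to an empty adjacent vertex;
- it removes two tokens from adjacent vertices;
- it creates two tokens on adjacent empty vertices.

Let the tokens trace their rows from left to right, and let the $i$-th move use the corresponding rung in round $i$. Removing or creating a pair joins its two traces. In this way, a sequence of moves describes disjoint paths in the ladder, all with label $1_\Gamma$.

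### 4.2 Branching Ladders

Put $\kappa=2r+2$. The *star* is the tree $K_{1,\kappa+1}$. The *fork* is a path on $2\kappa+1$ vertices with an extra leaf attached to its middle vertex. The two halves of this path are its *legs*.

**Lemma 4.3.** *Neither the star nor the fork is persistent.*

*Proof.* In either tree, any placement of at most $\kappa$ distinguishable tokens can be changed into any other by slides. In the star, use a free leaf as temporary storage. In the fork, first pack all tokens into one leg. Two consecutive tokens can then be exchanged by moving the tokens ahead of them into the other leg and using the extra leaf. Slides are reversible, so the assertion follows.

Thus a flat ladder with sufficiently many rounds realizes every pairing of at most $\kappa$ ports. First join the pairs of left ports, then create the pairs of right ports, and finally move all tokens to their destinations.

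Let $B_1,\dots,B_j$ be a shortest subsequence of the middle connectors such that

$$
\psi(B_1)\cdots\psi(B_j)\psi(A_p)=g.
$$

The full sequence satisfies this equation. For $0\le i\le\min\{j,r\}$, there is an $s$–$t$ path using exactly the connectors $A_0,B_1,\dots,B_i,A_p$, in that order and in their original directions. It differs from $P$, which has more than $r$ middle connectors. By (4), its label lies in $F$.

It follows that $j>r$ and that two of the products $\psi(B_1)\cdots\psi(B_i)$ with $0\le i\le r$ are equal. Deleting the connectors between them shortens the subsequence, a contradiction. ∎

### 4.3 Path-Shaped Ladders

Now let $T$ be the path $1,2,\dots,p$. A *gap* is a pair of ports on the same side of consecutive rows. It is *regular* if its ports belong to two distinct middle connectors whose other ends also form a gap.

**Lemma 4.4.** *In a flat path-shaped ladder with at least $4\kappa+1$ rounds, the number of irregular gaps is bounded, independently of $p$.*

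*Proof.* We will construct a second array, so we call the rows of the given ladder *strands*.

Consider an irregular gap on strands $i,i+1$ with no terminal port. Suppose that its connectors lead to strands $j,j'$, respectively. Associate with it the tuple consisting of these connectors and the three lists of strands

$$
(i-2\kappa,\dots,i+2\kappa+1),\qquad(j-1,j,j+1),\qquad(j'-1,j',j'+1).
$$

Only boundedly many gaps have a terminal port or an index out of range. Each strand occurs in boundedly many tuples. Hence, if there are sufficiently many irregular gaps, we can select many disjoint tuples. By Lemmas 2.3 and 3.7, as many of them as we wish occupy twist-free columns of an array with boundedly many rows.

Fix one such column. A strand is *aligned* if its left-to-right direction agrees with that of the row containing it. We have two observations.

**(a)** *Consecutive strands in the tuple lie in different cells, and either both or neither are aligned.* Otherwise, one rung between them, or two rungs from different rounds, would form a twist.

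**(b)** *The strands of each of the three lists lie in distinct cells.* Otherwise, take a closest pair in a list that lies in one cell. Write the strands from one to the other as $S_0,\dots,S_q$, with $S_0$ to the left of $S_q$. By (a), they all have the same alignment. Using different rounds, choose rungs $e_k$ from $S_k$ to $S_{k+1}$ so that $e_k$ is to the left of $e_{k-1}$ on $S_k$ for $1\le k<q$. Here left refers to the new array. These rungs form a twist.

Let $c_k$ be the row containing strand $i+k$. By (b), the rows $c_{-2\kappa},\dots,c_{2\kappa+1}$ form a path-shaped ladder in the new array. Strands $i$ and $j$ lie in the same cell, since their connector belongs to the tuple.

We claim that $j-1$ and $j+1$ lie in $c_{-1}$ and $c_1$, in some order. If not, $c_0$ is joined to a third row $c$ by a rung in every column. If $c\notin\{c_{-\kappa},\dots,c_\kappa\}$, this gives a fork with extra leaf $c$. Otherwise, say $c=c_k$ with $2\le k\le\kappa$. Then there is a fork with legs $c_{-1},\dots,c_{-\kappa}$ and $c_k,\dots,c_{k+\kappa-1}$, and extra leaf $c_1$. Both possibilities contradict Lemma 4.3 when there are enough columns.

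Consequently, $j$ has a neighboring strand $x$ in the cell of $i+1$. Symmetrically, $j'$ has a neighboring strand $y$ in the cell of $i$. By (b), $x\ne i+1$ and $y\ne i$.

By (a), we may assume that the gap consists of the right ends of $i$ and $i+1$ in the new array. Then $j$ is the next strand to the right of $i$, and $j'$ is the next strand to the right of $i+1$. Separated rungs between two cells cannot occur in opposite orders. Hence $x$ is $j'$ or lies to its right, and $y$ is $j$ or lies to its right.

Suppose that $x\ne j'$. Then $y\ne j$, since otherwise both neighbors of $j$ would lie in one cell. The rungs between $j,x$ and between $y,j'$ now form a twist.

Thus $x=j'$, and the strands $j,j'$ are consecutive. Both connectors arrive at their left ends in the new array, so these ends form a gap by (a). The connectors are distinct because they lie in different cells. The original gap is therefore regular, a contradiction. ∎

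The next proof compares ladders over two different groups. The comparison is possible because the label of a path can be evaluated within a bounded part of the multiplication table. Removing one outer row at a time resembles Rauzy induction for interval exchanges.

**Lemma 4.5.** *Sufficiently long paths are not persistent.*

*Proof.* Suppose otherwise. For every $p\ge2$, take a flat ladder with $p$ rows and at least $2p^2+4\kappa+2$ rounds. In its group, put

$$
\Phi=F\cup\{g\},\qquad \Sigma=\Phi\cup\Phi^{-1}\cup\Phi\Phi^{-1}.
$$

We first record a consequence of (4).

> **(∗)** Suppose that an $s$–$t$ path $R$ of $H$ contains segments of some consecutive rows, all spanning the same two rounds, and uses no rung of these rounds. Suppose also that $R$ has label $1_\Gamma$ up to the first segment it visits. Then each piece of $R$ from a segment to the next segment, or to $t$, has its label in $\Sigma$.

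Indeed, the segments and the rungs between them in these two rounds form a connected graph with identity labels. Joining the initial and final pieces through this graph shows that the final piece has a label $\tau\in\Phi$. For a middle piece with label $\gamma$, Lemma 2.4 gives $\gamma^{\pm1}\tau\in\Phi$. This proves (∗).

The size of $\Sigma$ is bounded. Regard $\Sigma$ as a finite structure with the distinguished element $g$, inversion, and the relation $xy=z$. Passing to an infinite subsequence of ladders, we may assume that these structures are isomorphic, and we identify them.

Cut each side of a ladder into *blocks* of ports at the irregular gaps. Each terminal port forms its own block. The middle connectors map every other block monotonically onto a block. They cannot map a block onto itself: a monotone involution without a fixed point exchanges two consecutive ports, and these would form an irregular gap.

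By Lemma 4.4, the number of blocks is bounded. We may therefore assume that all ladders agree in:

- the arrangement of the blocks, including the two terminal blocks;
- the pairing of the other blocks, and which pairs reverse the order;
- the label of the final connector.

For each pair of blocks, read the labels of its connectors in order from a fixed one of the two blocks. By (∗), this gives a word over $\Sigma$.

Higman's lemma [5] states that, in an infinite sequence of fixed-length tuples of words over a finite alphabet, some tuple is coordinatewise a subsequence of a later tuple. We thus obtain ladders $H,H'$ with $p<p'$ rows such that each word of $H$ is a subsequence of the corresponding word of $H'$. Let $P,P'$ be their critical paths.

Keep the corresponding middle connectors of $H'$, together with its initial and final connectors. They select $p$ ports on each side. Slide tokens from the selected left ports to rows $1,\dots,p$, preserving their order. Leave them there for two rounds, and then slide them to the selected right ports. This takes at most $2(p')^2+2$ rounds.

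The traces and the selected connectors are joined in the same pattern as the rows and connectors of $P$. They therefore form an $s$–$t$ path $R$ of $H'$. This path visits its $p$ stationary segments in the order in which $P$ visits its rows, and corresponding pieces between them have the same labels in $\Sigma$.

Now repeatedly remove the smallest or the largest row from consideration, always keeping the row visited first. In each of $P$ and $R$, this merges two consecutive pieces. By (∗), the merged piece again has its label in $\Sigma$. Since the partial multiplication tables agree, corresponding pieces continue to have the same label.

When one row remains, we conclude that $R$ has the distinguished label $g$, which is the label of $P'$. But $R\ne P'$, since $R$ omits a connector. This contradicts (4). ∎

Every sufficiently large tree contains the star or a long path. Lemmas 4.3 and 4.5 thus give the result of this section.

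**Lemma 4.6.** *Persistent trees have boundedly many vertices.*

## 5 A Polynomial-Time Algorithm without Labels

### 5.1 Algorithm Description

The algorithm uses a constant $c$ that depends only on $r$. Following [18], a *basic region* is a set

$$
M_0\cup\{v\in V\setminus M:\operatorname{dist}_{G-M}(S_1,v)<\operatorname{dist}_{G-M}(S_2,v)\},
$$

where $M_0\subseteq M\subseteq V$, $S_1,S_2\subseteq V\setminus M$, and $|M|,|S_1|,|S_2|\le c$. A distance is $+\infty$ if there is no path. A *region* is a Boolean combination of at most $c$ basic regions.

A *fragment* is a subgraph consisting of at most $c$ disjoint paths, where single vertices are allowed. Its *type* is the collection of the sets of ends of these paths. The algorithm maintains a table of fragments. A *combination* is a union of at most $c$ stored fragments, at most $c$ edges with their ends, and at most $c$ further vertices.

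**Algorithm (Candidates$[G,\ell,s,t]$).**

- **Input:** A connected graph $G$, nonnegative edge lengths $\ell$, and distinct vertices $s,t$.
- **Output:** A list of $s$–$t$ paths.
- **Step 1.** Compute all regions. For each region $U$ and each type $\tau$, create an empty entry $D(U,\tau)$.
- **Step 2.** Repeat the following $n$ times. Form all combinations from the current table. For each $(U,\tau)$, store in $D(U,\tau)$ the shortest combination that is a fragment of type $\tau$ with all vertices in $U$, if there is one.
- **Step 3.** Return all combinations that are $s$–$t$ paths.

A stored fragment is itself a combination, so an entry never gets longer. There are $n^{O(1)}$ regions and types, and each region is obtained by a constant number of shortest path computations. Each iteration considers $m^{O(1)}$ combinations. Hence the algorithm uses $m^{O(1)}$ elementary operations. It only compares sums of edge lengths, so it is strongly polynomial.

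### 5.2 Decomposing a Critical Path

A *link* is the set of ends of an edge of $P$, or the vertex set of the two parts of a contact. For $M\subseteq V(P)$, the *$M$-classes* are the components of the hypergraph on $V(P)\setminus M$ formed by the links that avoid $M$. We call the vertices of $M$ *marks*.

**Lemma 5.1.** *There is a constant $w\ge1$ with the following property. For every critical path $P$ and every $X\subseteq V(P)$ with $|X|\le2w+1$, there is a set $M$ of at most $w$ marks such that each $M$-class contains at most $w$ vertices of $X$.*

*Proof.* Suppose that there is a counterexample for every $w$. It has $|X|=2w+1$, since otherwise marking up to $w$ vertices of $X$ suffices.

If $|M|\le w$, some $M$-class contains $b>w$ vertices of $X$. Marking $b-w$ of them leaves at most $w$ in every class, so $|M|+b-w>w$. Therefore,

$$
\text{if }|M|\le w,\text{ some }M\text{-class contains all but at most }|M|\text{ vertices of }X. \tag{5}
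$$

We show by induction on $p$ that, for every $N$ and all sufficiently large $w$, there is a ladder with $p$ rows and $N$ columns, each column containing a vertex of $X$. There are finitely many trees on $p$ vertices, so one of them is then persistent. For large $p$, this contradicts Lemma 4.6.

The case $p=1$ is immediate. For the induction step, put

$$
K=p(p+1)N^2,\qquad \mu=K+4p,\qquad L=2p^2+\mu+3.
$$

Take $w\ge\mu$ large enough to give a ladder with $p$ rows and sufficiently many columns. Enlarge its cells so that they cover the vertices of its rows. By Lemma 3.7, some $KL$ consecutive columns contain no twist when merged. Restrict the ladder to these columns, and call it the *block*. Divide it into $K$ *sections* of $L$ columns each.

An *exit* of a section is a contact with one part inside a row of that section and with its other, *outer*, part disjoint from the block.

**Case 1.** Every section has $K$ exits with disjoint outer parts.

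We can choose one exit per section so that all outer parts are disjoint. Repeatedly take the available outer part that ends first on $P$, and discard its section and all outer parts meeting it. Each remaining section loses at most one candidate per step.

At least $N^2$ chosen exits have their inner parts in the same row and their outer parts in the same component of $P$ minus the block. By the Erdős–Szekeres theorem, $N$ of these outer parts occur in monotone order. They form a new row. Merging each corresponding section into one column gives the required ladder.

**Case 2.** Some section has no $K$ exits with disjoint outer parts.

The outer parts are intervals, so fewer than $K$ vertices meet all of them. Mark these vertices and the $2p$ ports of the block. We will cut this section twice, using $p$ marks each time.

Call a contact *internal* if each of its parts lies within a row of the block. We first observe that

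$$
\text{no internal contact has one part in columns}\le i\text{ and the other in columns}\ge i+p. \tag{6}
$$

Suppose that such a contact goes from row $a$ to row $b$. If $a=b$, it is a twist. Otherwise, follow the tree path from $b$ to $a$, using rungs in columns $i+p-1,i+p-2,\dots$ in that order. There are at most $p-1$ such rungs, and together with the contact they form a twist in the merged block. This proves (6).

To construct a cut, place a pointer $z_a$ in column $i$ of every row $a$. Suppose that an internal contact has one part strictly left of some $z_a$ and its other part strictly right of some $z_b$. Move $z_b$ to the leftmost vertex of the latter part, and record this contact as the current *cause* of $b$. Pointers only move right, so the process terminates.

At the end, the cause of a moved row $b$ has one part starting at $z_b$ and the other part strictly left of a pointer $z_a$. Follow causes from $b$ to $a$. A cycle would be a twist, so we reach an unmoved row in at most $p-1$ steps. By (6), all pointers lie in columns $i,\dots,i+p^2$. No internal contact has its parts strictly on opposite sides of this cut.

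Construct such cuts from columns $1$ and $L-p^2$ of the section, and mark their pointers. The resulting set $M$ has at most $\mu$ marks. Let $Y$ be the set of vertices strictly between the two cuts.

Consider a contact that avoids $M$ and has a part in $Y$. It is not an exit. Since the ports of the block are marked, it is internal. By the property of the cuts, its other part also lies in $Y$. Every edge of $P$ leaving $Y$ ends at a mark. Thus $Y$ is a union of $M$-classes.

The set $Y$ contains more than $\mu$ whole columns, and so does its complement. Both therefore contain more than $\mu$ vertices of $X$, contradicting (5). Hence Case 1 holds. ∎

We say that $M$ *isolates* $A\subseteq V(P)$ if it meets every link that meets both $A$ and $V(P)\setminus A$. Put $d=3w+1$. The next proof is the usual recursion from balanced separators to a decomposition; compare [16].

**Lemma 5.2.** *There is a rooted binary tree with leaf set $V(P)$ such that, for every node $x$, the set $V_x$ of leaves below $x$ is isolated by at most $d$ marks.*

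*Proof.* Starting from $V(P)$, we recursively split sets $A$ with $|A|\ge2$ that are isolated by a set $M$ of at most $2w+1$ marks.

If $2w$ marks suffice, split off one vertex $v$. Adding $v$ to the marks isolates the rest.

Otherwise, apply Lemma 5.1 to $X=M$, obtaining a set $S$. Partition $A$ into the singletons of $A\cap S$ and the nonempty sets $A\cap C$, where $C$ is an $S$-class. The set $A\cap C$ is isolated by $S\cup(M\cap C)$, which has at most $2w$ elements. Hence every part is a proper subset of $A$ to which the recursion applies. Every union of parts is isolated by $M\cup S$, so we can arrange the parts in a binary tree. ∎

**Lemma 5.3** (after [18, Lemma 2]). *If $A$ is isolated by at most $d$ marks and $c\ge2d+2$, then some basic region $U$ satisfies $U\cap V(P)=A$.*

*Proof.* Let $M$ isolate $A$, and put $M_0=M\cap A$. Each component of $P-M$ lies inside or outside $A$. Let $S_1$ and $S_2$ consist of the ends of the components of these two kinds, respectively. All distances below are in $G-M$.

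For $v\in A\setminus M$, the distance from $S_1$ is finite. Suppose that the distance from $S_2$ is also finite, and take a shortest path from $S_2$ to $v$. Let $x$ be its first vertex in $A$, and let $y$ be the last vertex of $P$ that it visits before $x$. The portion $Q$ from $y$ to $x$ is an ear.

Let $I$ be the component of $P-M$ containing $x$. If $I$ extended for length at least $\ell(Q)$ on both sides of $x$, then $Q$ and $I$ would give a link that leaves $A$ and avoids $M$. Hence $\operatorname{dist}(S_1,x)<\ell(Q)$, and so $\operatorname{dist}(S_1,v)<\operatorname{dist}(S_2,v)$. The symmetric argument gives the opposite inequality for unmarked vertices of $P$ outside $A$. ∎

### 5.3 Correctness

The following lemma completes the proofs of Theorems 1.1 and 1.2.

**Lemma 5.4.** *If $c$ is sufficiently large in terms of $r$, then the output of Candidates contains every path that is critical for some labeling.*

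*Proof.* Fix a critical path $P$ and the tree from Lemma 5.2. A *slice* is a set $V_y$, or a set $V_y\setminus V_x$ with $x$ a proper descendant of $y$. Every slice with at least two vertices is the disjoint union of two smaller slices.

A slice $B$ is isolated by at most $2d$ marks. Hence the induced subgraph $P[B]$ has at most $2d+1$ components. By Lemma 5.3, we can fix a Boolean combination $U(B)$ of at most two basic regions with $U(B)\cap V(P)=B$.

We choose disjoint slices $B_1,B_2,\dots$ in stages. At stage $j$, for a slice $B$ disjoint from the earlier choices, put

$$
U_j(B)=U(B)\setminus\bigcup_{i<j}U(B_i).
$$

This set still meets $P$ exactly in $B$. Call $B$ *bad* at this stage if $U_j(B)$ contains a fragment that has the same type as $P[B]$ and is shorter. If there is a bad slice, choose an inclusion-minimal one as $B_j$. Otherwise, stop.

Each $B_j$ gives an improvement of order at most $2d+1$ inside $U_j(B_j)$. These sets are disjoint, so Lemma 3.2 bounds the number $b$ of chosen slices independently of $c$. For sufficiently large $c$, all sets $U_j(B)$ are therefore regions.

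Call a slice *safe* if, at some stage $j$, it is disjoint from the earlier choices and contains no bad slice. Then $P[B]$ is the unique shortest fragment of its type in $U_j(B)$. Slices contained in a safe slice are safe.

We claim that, for a safe slice $B$, the table contains $P[B]$ from iteration $|B|$ onward. This is clear for a singleton. Otherwise, split $B$ into two smaller slices. By induction their fragments are stored, and adding at most $4d+2$ edges gives $P[B]$. It is then stored for the region $U_j(B)$ and is never replaced.

It remains to partition $V(P)$ into boundedly many safe slices. A singleton is never bad, so minimality shows that each $B_j$ is the union of two safe slices.

For the remaining vertices, take the root and the at most $2b$ nodes defining the $B_j$. Close this set under lowest common ancestors, obtaining a set $Z$ of at most $4b+1$ nodes. For each child $y$ of a node in $Z$, the subtree of $y$ has at most one highest node $x\in Z$. Take the set $V_y\setminus V_x$, or $V_y$ if there is no such node. The nonempty sets obtained, together with the leaves in $Z$, partition $V(P)$ into at most $8b+2$ slices. Each is contained in some $B_j$ or is disjoint from all of them. Those of the second kind are safe at the last stage.

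Thus $P$ is a union of boundedly many stored fragments and boundedly many edges. For sufficiently large $c$, it is returned in Step 3. ∎

## 6 Disjoint Paths with Label Constraints

### 6.1 Finite Groups

*Proof of Corollary 1.3.* Suppose that the path from $s_i$ to $t_i$ must have label $g_i$ in a finite group $\Gamma$, where all terminals are distinct. For each $i<k$, add a new vertex $z_i$ and a path $t_i,z_i,s_{i+1}$ of length zero. We label the resulting graph by permutations of

$$
\Omega=(\Gamma\times\{1,\dots,k\})\cup\{*_1,\dots,*_{k-1}\}.
$$

An original edge with label $\gamma$ sends $(x,i)$ to $(x\gamma,i)$ and fixes every $*_i$. The edge $t_iz_i$ exchanges $(g_i,i)$ and $*_i$. The edge $z_is_{i+1}$ exchanges $*_i$ and $(1_\Gamma,i+1)$.

An $s_1$–$t_k$ path visits each $z_i$ at most once. Hence its label sends $(1_\Gamma,1)$ to $(g_k,k)$ exactly when it traverses all added paths forward and in order, and its $i$-th original segment has label $g_i$. Forbid all other permutations and apply Theorem 1.1 with $r=|\Omega|!$. ∎

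### 6.2 Hardness for an Infinite Group

The reduction uses a commutator to test a condition, an idea familiar from permutation branching programs [1, 15].

*Proof of Theorem 1.4.* Let $\Gamma$ be the group of permutations of $\mathbb Z$ that agree with a translation outside a finite set. An element is represented by its translation and its list of exceptions, with integers in binary. The group operations take polynomial time. Let $z$ be translation by $4$, and let $\alpha=(0\ 1)$ and $\beta=(1\ 2)$.

For $x\ne0$, the transpositions $z^x\alpha z^{-x}$ and $\beta$ have disjoint supports. For $x=0$, their product has order three. Therefore,

$$
(z^x\alpha z^{-x}\beta)^2\ne1_\Gamma\quad\Longleftrightarrow\quad x=0. \tag{7}
$$

We reduce from Subset Sum [12], with numbers $a_1,\dots,a_N$ and target $b$. Create vertices $u_{i,j}$ for $0\le i\le N$ and $1\le j\le4$, and vertices $v_{i,j}$ for $1\le i\le N$ and $1\le j\le5$. Join both $u_{i-1,j}$ and $u_{i,j}$ to both $v_{i,j}$ and $v_{i,j+1}$. Put $s_j=u_{0,j}$, and attach a leaf $t_j$ to $u_{N,j}$. Edges incident with a vertex $v_{i,1}$ or $v_{i,5}$ have length one, and all other edges have length zero.

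The edge from $u_{i-1,j}$ to $v_{i,j+1}$ has label $z^{a_i}$ for odd $j$ and $z^{-a_i}$ for even $j$. The edge into $t_j$ has label $z^{-b}\alpha$ for odd $j$ and $z^b\beta$ for even $j$. All other labels are $1_\Gamma$.

Consider disjoint $s_j$–$t_j$ paths $P_1,\dots,P_4$. Each set $\{u_{i,1},\dots,u_{i,4}\}$ separates the sources from the sinks, so each path uses exactly one of its vertices. A path changes its index by at most one between levels, and two paths exchanging consecutive indices would share a vertex. Thus $P_j$ uses every $u_{i,j}$.

If $P_j$ uses $v_{i,j+1}$ and $j<4$, then $P_{j+1}$ must use $v_{i,j+2}$. Layer $i$ therefore costs two if all paths make the same choice, and four otherwise.

The solutions of length $2N$ thus correspond to subsets $S\subseteq\{1,\dots,N\}$, where $i\in S$ means that every $P_j$ uses $v_{i,j+1}$. For such a solution, the product of the four labels is the left-hand side of (7), with $x=\sum_{i\in S}a_i-b$. Hence a solution of length $2N$ with a non-identity product exists exactly when the Subset Sum instance is feasible. ∎
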